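\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lle}{\preccurlyeq}

\title{Sums of Sali\'e sums and the partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that truncating the Hardy--Ramanujan--Rademacher series for $p(n)$ after $\alpha\sqrt n$ terms leaves an error $O(n^{-1/2-7/120+\ep})$. The previous saving was $1/36$ in place of $7/120$. The proof rests on a new mean value estimate for the coefficients of Maass cusp forms of weight $1/2$, obtained by combining Iwaniec's average over the level with the spectral large sieve.
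\end{abstract}

\maketitle

\section{Introduction}

In 1918 Hardy and Ramanujan \cite{HR} found an asymptotic series for the partition function $p(n)$ whose first $O(\sqrt n)$ terms determine $p(n)$ when $n$ is large. Some twenty years later Rademacher \cite{Ra} turned it into the convergent series
\begin{equation}\label{eq:rademacher}
p(n)=\frac{2\pi}{(24n-1)^{3/4}}\sum_{c=1}^\infty \frac{A_c(n)}{c}\,I_{3/2}\Big(\frac{\beta}{c}\Big),\qquad \beta=\frac\pi6\sqrt{24n-1}.
\end{equation}
Here $I_{3/2}$ is the modified Bessel function and
\[
A_c(n)=\sum_{\substack{h\bmod c\\(h,c)=1}}e^{\pi i s(h,c)}e\Big(-\frac{hn}{c}\Big),\qquad e(x)=e^{2\pi i x},
\]
where $s(h,c)$ is the Dedekind sum. Up to a constant factor, $A_c(n)$ is a Kloosterman sum for the multiplier system $\nu_\eta$ of the Dedekind eta function.

Let $R(n,\nu)$ be the contribution of the terms $c>\nu$ to \eqref{eq:rademacher}. The Bessel function is exponentially large until $c$ is about $\sqrt n$, so the classical problem is to bound $R(n,\alpha\sqrt n)$ for fixed $\alpha>0$. Rademacher obtained $O(n^{-1/4})$. Lehmer \cite{Le1,Le2} proved that
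\begin{equation}\label{eq:lehmer}
A_c(n)\ll_\ep c^{1/2+\ep},
\end{equation}
in a more precise form, and deduced the bound $O(n^{-1/2}\log n)$. All later progress has come from cancellation among the $A_c(n)$. Folsom and Masri \cite{FM} were the first to reach $O(n^{-1/2-\delta})$ with some $\delta>0$, for squarefree $24n-1$. Under various conditions on $n$, Ahlgren and Andersen \cite{AA} obtained $\delta=\frac1{168}-\ep$ and Ahlgren and Dunn \cite{AD} obtained $\delta=\frac1{147}-\ep$. The best bound known to us is that of Andersen and Wu \cite{AW}. They showed that if $24n-1=tw^2$ with $t$ squarefree, then
\[
R(n,\alpha\sqrt n)\ll_{\alpha,\ep}t^{-1/36}w^{-1/6}n^{-1/2+\ep}.
\]
We improve the exponents of both $t$ and $w$.

\begin{theorem}\label{thm:main}
Let $\alpha>0$, and let $24n-1=tw^2$ with $t$ squarefree. Then
\[
R(n,\alpha\sqrt n)\ll_{\alpha,\ep}\big(t^{-7/120}w^{-25/64}+t^{-1/6}w^{-25/96}\big)\,n^{-1/2+\ep}.
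\]
In particular, $R(n,\alpha\sqrt n)\ll_{\alpha,\ep}n^{-1/2-7/120+\ep}$ for all $n\geq1$.
\end{theorem}

The analogue of the Linnik--Selberg conjecture predicts the bound $n^{-3/4+\ep}$ (see \cite[\S1]{AA}), and we are far from this. The Weyl bound for quadratic twists corresponds to the saving $\frac1{12}$. We do not reach that for an individual $\alpha$ either, because of the sharp cutoff in $c$. We do reach it, for every $n$, in mean square over the point of truncation.

\begin{theorem}\label{thm:mean-square}
Let $\alpha_0>0$, and let $t$ and $w$ be as above. Then
\[
\Big(\int_{\alpha_0}^\infty|R(n,\alpha\sqrt n)|^2\,d\alpha\Big)^{1/2}\ll_{\alpha_0,\ep}t^{-1/12}w^{-25/64}n^{-1/2+\ep}\ll n^{-1/2-1/12+\ep}.
\]
\end{theorem}

As in \cite{AA,AD,AW}, the Kuznetsov formula reduces these theorems to estimates for
\[
\mathcal M_t(T)=t\sum_{0<r_j\leq T}\frac{|\mu_j(-t)|^2}{\cosh\pi r_j},
\]
where the $\mu_j(\cdot)$ are the coefficients of Maass cusp forms of weight $1/2$ with spectral parameters $r_j$. Up to a factor $(tT)^\ep$, it is known that
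\begin{equation}\label{eq:known}
\mathcal M_t(T)\ll T^{5/2}+t^{1/2}T^{1/2}\qquad\text{and}\qquad\mathcal M_t(T)\ll t^{1/3}T^{5/2}.
\end{equation}
The first bound is due to Andersen and Duke \cite[Theorem~4.1]{ADuke}. The second is proved in \cite{AW} by means of a cubic moment of $L$-functions, extending work of Conrey and Iwaniec \cite{CI} and Young \cite{Yo}. With these two bounds alone, the argument of Section~\ref{sec:kloo} gives the saving $\frac1{18}$. Our main new estimate is
\begin{equation}\label{eq:intro-new}
\mathcal M_t(T)\ll_\ep\big(T^{5/2}+t^{5/12}T^{5/6}\big)(tT)^\ep,
\end{equation}
which is stronger than both bounds in \eqref{eq:known} for $t^{1/20}<T<t^{1/4}$.

The proof of \eqref{eq:intro-new} begins with the method of Iwaniec \cite{Iw}: one regards the forms as having level $p$, averages over primes $p$, evaluates the Sali\'e sums that arise, and applies the Cauchy--Schwarz inequality. Duke \cite{Du} extended this method to Maass forms. Spectral averages of his bound appear in \cite{AA} and \cite{AD}, with $t^{3/7}T^{11/2}$ and $t^{131/294}T^{7/2}$ on the right of \eqref{eq:intro-new}. We differ from these works in two respects. In Section~\ref{sec:mean} we isolate the oscillation of the Bessel transform exactly, so that in the critical range it can be absorbed into the Sali\'e sum. In Sections~\ref{sec:salie} and~\ref{sec:fractions} we estimate the sums of Kloosterman fractions left by Cauchy--Schwarz with the spectral theory of Deshouillers and Iwaniec \cite{DI} in level $p_1p_2$, in place of Weil's bound. The Hecke eigenvalue at $t$ which then appears is controlled on average, in the spirit of Blomer and Mili\'cevi\'c \cite{BM}. For a related spectral treatment of bilinear forms with Kloosterman fractions, see Pascadi \cite{Pa}.

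\section{Sums of Kloosterman sums}\label{sec:kloo}

Here we deduce Theorems~\ref{thm:main} and~\ref{thm:mean-square} from \eqref{eq:intro-new}, whose proof occupies the remaining sections. Throughout, $\ep>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\ep$, $\alpha$, $\alpha_0$, and the order of any derivative. We put $d=-t$, so that $d\equiv1\pmod{24}$ is a negative fundamental discriminant, and we write $\chi_d=(\frac d\cdot)=(\frac\cdot t)$.

Following \cite[\S2]{AW}, let $\{u_j\}$ be an orthonormal Hecke eigenbasis of the Maass cusp forms of weight $1/2$ and multiplier $\nu_\eta$ on $\SL_2(\Z)$ with spectral parameter $r_j>0$, and write
\[
u_j(x+iy)=\sum_{m\equiv1(24)}\mu_j(m)W_{\frac14\operatorname{sgn}(m),ir_j}(\tfrac\pi6|m|y)\,e(\tfrac1{24}mx).
\]
In fact $r_j>1$ for all $j$ \cite[\S5]{AA}. For $\phi\in C_c^\infty(0,\infty)$, the Kuznetsov formula \cite[Theorem~4.1]{AA} reads
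\begin{equation}\label{eq:ktf}
\sum_{c\geq1}\frac{A_c(n)}c\,\phi\Big(\frac\beta c\Big)=\frac{\sqrt{24n-1}}3\sum_j\frac{\overline{\mu_j(1)}\mu_j(dw^2)}{\cosh\pi r_j}\check\phi(r_j),\qquad
\check\phi(r)=\cosh(\pi r)\int_0^\infty K_{2ir}(u)\phi(u)\frac{du}u.
\end{equation}
We quote three estimates for the coefficients. With $\theta=\frac7{64}$ and $T\geq1$, they are
\begin{gather}
w|\mu_j(dw^2)|\ll w^{\theta+\ep}|\mu_j(d)|,\label{eq:hecke}\\
\sum_{T\leq r_j\leq T+1}\frac{|\mu_j(1)|^2}{\cosh\pi r_j}\ll T^{1/2+\ep},\qquad
t\sum_{T\leq r_j\leq T+1}\frac{|\mu_j(d)|^2}{\cosh\pi r_j}\ll t^{1/3}T^{3/2}(tT)^\ep.\label{eq:windows}
\end{gather}
The bound \eqref{eq:hecke} is derived in \cite[\S2]{AW} from the Shimura lift and \cite{KS}. The first bound in \eqref{eq:windows} follows from the asymptotic formula \cite[Theorem~1.5]{AA}. For the second, \cite[Proposition~2.2]{AW} and the discussion after it bound the left side by $T^{1/2+\ep}\sum_\varphi L(\frac12,\varphi\times\chi_d)$, where $\varphi$ runs over $O(T)$ Hecke--Maass forms of level $6$ with spectral parameter $2T+O(1)$. The sum of the cubes of these $L$-values is $O((tT)^{1+\ep})$ by \cite[Theorem~4.1]{AW}, and H\"older's inequality gives the claim.

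To these we add the following.

\begin{theorem}\label{thm:mve}
Let $t\equiv-1\pmod{24}$ be positive and squarefree. For $T\geq1$ we have
\[
\mathcal M_t(T)\ll\big(T^{5/2}+t^{5/12}T^{5/6}\big)(tT)^\ep.
\]
\end{theorem}

Since $(t^{1/3}T^{5/2})^{2/5}(t^{5/12}T^{5/6})^{3/5}=t^{23/60}T^{3/2}$, Theorem~\ref{thm:mve} and \eqref{eq:windows} give
\[
\mathcal M_t(T)\ll(T^{5/2}+t^{23/60}T^{3/2})(tT)^\ep.
\]
By \eqref{eq:hecke}, \eqref{eq:windows} and the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{eq:block}
\sqrt{24n-1}\sum_{r_j\leq T}\frac{|\mu_j(1)\mu_j(dw^2)|}{\cosh\pi r_j}\ll w^\theta\,T^{3/2}\big(T^{1/2}+t^{23/120}\big)(nT)^\ep.
\end{equation}

Let $\tilde\phi(s)=\int_0^\infty\phi(u)u^{s-1}du$. Write $K_{2ir}$ in terms of $I_{\pm2ir}$ and insert the power series for $I_{\pm 2ir}$. Since $|\Gamma(k+1+2ir)|\geq k!\,|\Gamma(1+2ir)|\gg k!\,r^{1/2}e^{-\pi r}$, we obtain
\begin{equation}\label{eq:check}
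\check\phi(r)\ll r^{-1/2}\sum_\pm\sum_{k\geq0}\frac{|\tilde\phi(2k\pm2ir)|}{(k!)^2}\qquad(r\geq1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large. Let $\alpha\sqrt n\leq x<x'\leq2x$ and $1\leq T_0\leq x$. Choose a smooth function $0\leq g\leq1$ which equals $1$ on $[x,x']$ and vanishes outside $[x-x/2T_0,\,x'+x/2T_0]$, with $g^{(j)}\ll(T_0/x)^j$. Put $\phi(u)=g(\beta/u)$. Integrating by parts once or twice gives
\[
\tilde\phi(s)\ll(2\beta/x)^{\re s}\,|s|^{-1}\min(1,T_0/|s|)\qquad(\re s\geq0).
\]
As $\beta/x\ll1$, \eqref{eq:check} yields $\check\phi(r)\ll r^{-3/2}\min(1,T_0/r)$. We apply \eqref{eq:ktf}, use \eqref{eq:block} on dyadic ranges of $r_j$, and remove the smoothing with \eqref{eq:lehmer}. This gives
\[
\sum_{x<c\leq x'}\frac{A_c(n)}c\ll\big(x^{1/2}T_0^{-1}+w^\theta T_0^{1/2}+w^\theta t^{23/120}\big)x^\ep.
\]
Since $x\gg w$, we may take $T_0\asymp x^{1/3}w^{-2\theta/3}$. Thus
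\begin{equation}\label{eq:sum-acn}
\sum_{x<c\leq x'}\frac{A_c(n)}c\ll\big(t^{23/120}w^\theta+x^{1/6}w^{2\theta/3}\big)x^\ep.
\end{equation}
The function $I_{3/2}$ is increasing, and $I_{3/2}(\beta/x)\ll(\beta/x)^{3/2}$. Partial summation on the intervals $(x,2x]$ with $x=2^j\alpha\sqrt n$, $j\geq0$, now gives
\[
R(n,\alpha\sqrt n)\ll n^{-3/4+\ep}\big(t^{23/120}w^\theta+n^{1/12}w^{2\theta/3}\big).
\]
This is the stated bound, because $n\asymp tw^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean-square}]
Fix a smooth function $\psi_0$ supported in $[1,4]$ with $\sum_{j\in\Z}\psi_0(y/2^j)=1$ for $y>0$. For $y\geq\alpha_0\sqrt n$ we have
\[
R(n,y)=\frac{2\pi}{(24n-1)^{3/4}}\sum_xF_x(y),\qquad F_x(y)=\sum_{c>y}\frac{A_c(n)}cI_{3/2}\Big(\frac\beta c\Big)\psi_0\Big(\frac cx\Big),
\]
where $x\geq\frac14\alpha_0\sqrt n$ runs over powers of $2$. Let $g(y)=y^{1/2}I_{3/2}(\beta/y)\psi_0(y/x)$, so that $y^jg^{(j)}(y)\ll\Xi:=\beta^{3/2}/x$. Plancherel's formula for the Mellin transform gives
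\[
\int_0^\infty|F_x(y)|^2dy=\frac1{2\pi}\int_\R\frac{|\mathcal Z(\tau)|^2}{\frac14+\tau^2}\,d\tau,\qquad\mathcal Z(\tau)=\sum_c\frac{A_c(n)}c\,g(c)c^{i\tau}.
\]
For $\phi(u)=g(\beta/u)(\beta/u)^{i\tau}$, \eqref{eq:check} shows that $\check\phi(r)\ll\Xi\,r^{-1/2}(1+|2r-|\tau||)^{-3}$. By \eqref{eq:ktf}--\eqref{eq:windows} we therefore have $\mathcal Z(\tau)\ll\Xi\,t^{1/6}w^\theta n^\ep(1+|\tau|)^{1/2+\ep}$. We use this for $|\tau|\leq x$, and the bound $\mathcal Z(\tau)\ll\Xi\,x^{1/2+\ep}$ from \eqref{eq:lehmer} for $|\tau|>x$. It follows that $\|F_x\|_2\ll\Xi\,t^{1/6}w^\theta x^\ep$. Summing over $x$ and substituting $y=\alpha\sqrt n$, we bound the quantity in the theorem by $t^{1/6}w^\theta n^{-3/4+\ep}$, as required.
\end{proof}

\section{The mean value estimate}\label{sec:mean}

In this section we reduce Theorem~\ref{thm:mve} to an estimate for sums of Sali\'e sums. Let
\[
S(c)=\sum_{\gamma=\left(\begin{smallmatrix}a&*\\c&a'\end{smallmatrix}\right)}\overline{\nu_\eta}(\gamma)\,e\Big(\frac{d(a+a')}{24c}\Big),
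\]
where $\gamma\in\SL_2(\Z)$ and $0\leq a,a'<c$. Andersen \cite[Proposition~4.2]{An} (see also \cite[\S3]{AW}) proved that $\sqrt{-i}\,S(c)=\sqrt{c/12}\;\Theta(c)$, where
\[
\Theta(c)=\sum_{\substack{b\bmod12c\\b^2\equiv d^2\,(24c)}}\Big(\frac{12}b\Big)\chi_d\Big(\Big[6c,b,\frac{b^2-d^2}{24c}\Big]\Big)e\Big(\frac b{12c}\Big).
\]
Here $\chi_d(Q)$ is the genus character, which can be described as follows. For each prime $\ell\mid t$, a binary quadratic form $Q$ of discriminant $d^2$ is congruent modulo $\ell$ to a scalar $\lambda_\ell$ times the square of a nonzero linear form, and
\begin{equation}\label{eq:genus}
\chi_d(Q)=\prod_{\ell\mid t}\Big(\frac{\lambda_\ell}\ell\Big).
\end{equation}
The terms $b$ and $-b$ are complex conjugates, so $\Theta(c)$ is real. Also $\Theta(c)\ll_tc^\ep$. We put
\[
U(c)=\Theta(c)\,e\Big(\frac t{12c}\Big).
\]
The following proposition is proved in the next section.

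\begin{proposition}\label{prop:salie}
Let $P\geq3$ and $C\geq1$, and put $Y=1+t/C$. Let $\mathcal P$ be the set of primes $p\nmid t$ in $(P,2P]$, and let $V$ be smooth and supported in $[1,4]$, with $V^{(j)}\ll1$. Then
\[
\sum_{p\in\mathcal P}\sum_{p\mid c}U(c)V\Big(\frac cC\Big)\ll\Big(\frac C{P^{1/2}}+P^{5/2}(C+t)^{1/2}+C^{3/4}P^{1/4}\Big(1+\frac Ct\Big)^{1/8}(P^2Y+t^{1/2})^{1/4}\Big)(tCP)^\ep.
\]
\end{proposition}

Let $p\geq5$ be prime. Neither cusp of $\Gamma_0(p)$ is singular for $\overline{\nu_\eta}$, so the $L^2$-space of weight $-1/2$ with this multiplier has an orthonormal basis $\{v\}$ of Laplace eigenfunctions. Their spectral parameters $r_v$ lie in $\R\cup i[-\frac14,\frac14]$. Let $\rho_v$ be the coefficient of $W_{-\frac14,ir_v}(\frac\pi6ty)e(\frac1{24}tx)$ in $v$. A formula of Proskurin \cite[Lemma~3]{Pr} (see also \cite[\S3]{AA} and \cite[\S4]{ADuke}) states that, for real $\tau$,
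\begin{equation}\label{eq:proskurin}
\frac{\pi^2t}{12|\Gamma(\frac54+i\tau)|^2}\sum_v\frac{|\rho_v|^2}{\cosh2\pi r_v+\cosh2\pi\tau}
=\frac1{4\pi}+\frac t{12\sqrt i}\sum_{p\mid c}\frac{\overline{S(c)}}{c^2}\int_LK_{2i\tau}\Big(\frac{\pi t\zeta}{6c}\Big)\zeta^{-3/2}d\zeta.
\end{equation}
Here $L$ is the right half of the unit circle, oriented from $-i$ to $i$. We will integrate \eqref{eq:proskurin} against $G(\tau)=(\tau/T)^2e^{-(\tau/T)^2}$, which leads to the function
\[
\Phi(x)=x\int_L\int_\R G(\tau)K_{2i\tau}(x\zeta)\,d\tau\,\zeta^{-3/2}d\zeta.
\]

\begin{lemma}\label{lem:Phi}
For $T\geq1$ and $x>0$ we have $\Phi(x)=e^{ix}V_+(x)+e^{-ix}V_-(x)$, where $V_\pm$ are smooth and
\[
x^jV_\pm^{(j)}(x)\ll m(x):=\min(Tx^{-1/2},\,xT^{-2}).
\]
\end{lemma}

\begin{proof}
For $\re z>0$ we have $K_{2i\tau}(z)=\int_0^\infty e^{-z\cosh\xi}\cos(2\tau\xi)\,d\xi$. Moreover
\[
\int_\R G(\tau)\cos(2\tau\xi)\,d\tau=\frac{\sqrt\pi}2\frac d{d\xi}\big(T\xi e^{-T^2\xi^2}\big).
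\]
Integrating by parts and putting $v=\cosh\xi-1$, we find that $\int_\R G(\tau)K_{2i\tau}(z)\,d\tau=e^{-z}\kappa(z)$, where
\[
\kappa(z)=\frac{\sqrt\pi}2\,z\int_0^\infty e^{-zv}\,T\xi(v)e^{-T^2\xi(v)^2}dv,\qquad\xi(v)=\int_0^v\frac{du}{\sqrt{u(u+2)}}.
\]
For $|\arg v|\leq\pi/3$, the last integral shows that $|\arg\xi(v)|\leq\pi/6$ and $\frac{\sqrt3}2\xi(|v|)\leq|\xi(v)|\ll\xi(|v|)$. Hence
\[
T\xi(v)e^{-T^2\xi(v)^2}\ll T\xi(|v|)e^{-T^2\xi(|v|)^2/4}.
\]
The right side is $O(T|v|^{1/2})$, and its integral with respect to $|v|$ is $O(T^{-2})$. Rotating the path of integration to $\arg v=-\frac12\arg z$ continues $\kappa$ analytically to $|\arg z|\leq2\pi/3$, and shows that $\kappa(z)\ll m(|z|)$ there. By Cauchy's estimates, $z^j\kappa^{(j)}(z)\ll m(|z|)$ for $\re z\geq0$.

For $x\leq2$ this gives $x^j\Phi^{(j)}(x)\ll m(x)$ directly, and we take $V_+=e^{-ix}\Phi$ and $V_-=0$. For $x\geq1$ we deform $L$ to the two rays $\zeta=\mp i+v/x$, $v\geq0$. This gives the required decomposition with
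\[
V_\pm(x)=\pm\int_0^\infty e^{-v}\kappa(v\mp ix)(v/x\mp i)^{-3/2}dv,
\]
and the bounds follow from $m(|v+ix|)\leq(1+v)m(x)$. A smooth partition of unity joins the two ranges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mve}]
It suffices to bound the contribution $\mathcal M^*$ of $T/2<r_j\leq T$ to $\mathcal M_t(T)$. By the first bound in \eqref{eq:known}, we may assume that $T\leq t^{1/4}$.

The functions $\overline{u_j}/\sqrt{p+1}$ can be included in the basis $\{v\}$, and they have $\rho_v=\overline{\mu_j(d)}/\sqrt{p+1}$. Every term on the left of \eqref{eq:proskurin} is nonnegative. We integrate against $G$, and for each $j$ with $T/2<r_j\leq T$ we keep only the range $r_j\leq\tau\leq r_j+1$. The interchange of the sum over $c$ with the integral is justified by $|K_{2i\tau}(z)|\leq K_0(\re z)$. By Stirling's formula,
\begin{equation}\label{eq:level-p}
\frac{\mathcal M^*}{(p+1)T^{3/2}}\leq c_1T+c_2\sum_{p\mid c}\frac{\Theta(c)}{\sqrt c}\,\Phi\Big(\frac{\pi t}{6c}\Big)
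\end{equation}
for some absolute constants $c_1,c_2$, the right side being real.

Put
\[
P_0=t^{1/6}T^{-2/3}\geq1,\qquad C_0=t/T^2=P_0^3\,t^{1/2},\qquad P=c_3P_0\log t.
\]
If the constant $c_3$ is large enough, then $\sum_{p\in\mathcal P}(p+1)^{-1}\gg1/\log P$. We sum \eqref{eq:level-p} over $p\in\mathcal P$. With $x=\pi t/6c$, Lemma~\ref{lem:Phi} gives
\[
\Theta(c)\Phi(x)=U(c)V_+(x)+\overline{U(c)}V_-(x),\qquad c^{-1/2}m(x)\asymp Tt^{-1/2}\min\big(1,(C_0/c)^{3/2}\big).
\]
After a smooth dyadic partition of the $c$-sum we may therefore apply Proposition~\ref{prop:salie}.

If $C\geq C_0$, then $P_0^2Y\ll P_0^2T^2\leq t^{1/2}$ and $1+C/t\ll C/C_0$. Up to logarithms, the three terms in the proposition are then at most $C_0P_0^{-1/2}$ times $C/C_0$, $(C/C_0)^{1/2}$ and $(C/C_0)^{7/8}$ respectively. If $C\leq C_0$, each term is bounded by a constant times its value at $C_0$. In all cases the bound is $\max(C,C_0)P_0^{-1/2}(tC)^\ep$. Summing over dyadic $C$, we conclude that
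\[
\mathcal M^*\ll t^\ep\,T^{3/2}\big(P_0T+Tt^{-1/2}C_0P_0^{-1/2}\big)=t^\ep\big(t^{1/6}T^{11/6}+t^{5/12}T^{5/6}\big).
\]
The second term dominates, since $T\leq t^{1/4}$.
\end{proof}

\section{Sums of Sali\'e sums}\label{sec:salie}

We now prove Proposition~\ref{prop:salie}. Call the sum in question $\Sigma$. In this section $F\lle G$ means $F\ll(tCP)^\ep G$. Fix a smooth function $\psi\geq0$, supported in $[\frac12,3]$, with $\psi\geq1$ on $[1,2]$. We will use the following estimate, whose proof is postponed to Section~\ref{sec:fractions}.

\begin{proposition}\label{prop:fractions}
Let $N$ be squarefree, and let $\{N_1,N_2\}=\{1,N\}$. Let $k=k_1k_2$ be coprime to $N$, where $k_1\geq1$ and $1\leq|k_2|\leq\sqrt N$ are integers. For $A,B\geq\frac13$ put $Z=\sqrt{|k|/(NAB)}$ and
\[
\mathcal K=\sum_{(N_1a,N_2b)=1}\psi\Big(\frac aA\Big)\psi\Big(\frac bB\Big)e\Big(\frac{k\,\overline{N_1a}}{N_2b}\Big).
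\]
Then
\begin{equation}\label{eq:K-spectral}
\mathcal K\ll\Big(\frac A{N_2}+\frac B{\sqrt{N_1}}+\sqrt{AB}\,(1+Z^{-1/2})\big(N(1+Z^2)+\sqrt{k_1}\big)^{1/2}\Big)(ABN|k|)^\ep.
\end{equation}
If $N_1=1$, then we also have
\begin{equation}\label{eq:K-easy}
\mathcal K\ll\frac{|k|^\ep B}{1+Z^2}+A^2(1+Z^2).
\end{equation}
\end{proposition}

By a \emph{root} we mean a pair $(q,y)$ with $q\geq1$, $y\in\Z/q\Z$ and $q\mid y(y-t)$. Put
\[
\omega(q,y)=\Big(\frac{12}{2y-t}\Big)\chi_d\Big(\Big[q,\,2y-t,\,\frac{y(y-t)}q\Big]\Big)\quad\text{if }6\mid q,
\]
and $\omega(q,y)=0$ otherwise. The substitution $b=2y-t$ in the definition of $\Theta(c)$ shows that
\[
U(c)=\sum_y\omega(6c,y)\,e\Big(\frac y{6c}\Big),
\]
the sum being over the roots $(6c,y)$.

Write $y/q=u/b$ in lowest terms and put $a=q/b$, so that $y=au$. This identifies the roots with the triples $(a,b,u)$ such that
\[
a,b\geq1,\qquad u\in(\Z/b\Z)^\times,\qquad au\equiv t\pmod b.
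\]
The congruence is soluble only if $g=(a,b)$ divides $t$, and then it has $g$ solutions modulo $b$. As $g^2\mid q$, we deduce that for $(\ell,t)=1$,
\begin{equation}\label{eq:count}
\#\{\text{roots }(q,y):q\leq Q,\ \ell\mid q\}\ll(tQ)^\ep Q/\ell.
\end{equation}

By \eqref{eq:count}, the terms of $\Sigma$ with $p^2\mid c$ contribute $\lle C/P$. In the other terms write $6c=pq$ with $p\nmid q$. Each root modulo $q$ lifts to two roots modulo $pq$, congruent to $0$ and $t$ modulo $p$. For either lift, \eqref{eq:genus} gives $\omega(pq,y)=\chi_d(p)\omega(q,y)$. So, up to an error $\lle C/P$, we have $\Sigma=\Sigma_1+\Sigma_2$, where
\[
\Sigma_i=\sum_{p\in\mathcal P}\chi_d(p)\sum_{\substack{(q,y)\\p\nmid q}}\omega(q,y)E_i(p)V\Big(\frac{pq}{6C}\Big),\qquad
E_1(p)=e\Big(\frac{u\bar p}b\Big),\quad E_2(p)=e\Big(\frac{u\bar p}b+\frac{t\,\overline{ab}}p\Big).
\]

We first remove the roots with small denominator, for which the cancellation comes from $\chi_d$.

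\begin{lemma}\label{lem:small}
Let $0<B\leq P$ and $Y_1\geq1$. Replace $V$ in $\Sigma_1$ by a smooth function $V_1$ supported in $[1,4]$ with $V_1^{(j)}\ll Y_1^j$. Then the terms with $b\leq B$ contribute $\lle C/P+PB^{3/2}Y_1t^{1/2}$.
\end{lemma}

\begin{proof}
Here $p\nmid b$ automatically, and by \eqref{eq:count} we may drop the condition $p\nmid a$ at a cost $\lle C/P$. Fix $p$ and $b$. Suppose that $6\mid ab$ and $\ell\in\{2,3\}$. Then $y\equiv0\pmod\ell$ if $\ell\mid a$, and $y\equiv t\pmod\ell$ otherwise. So the factor $(\frac{12}{2y-t})$, together with the condition $6\mid ab$, is a function of $(a,6)$ alone. It is thus a linear combination, with bounded coefficients, of the conditions $\delta\mid a$ for $\delta\mid6$. Only $\delta$ coprime to $b$ can occur, since $(a,b)\mid t$.

Given $\delta$ and $u$, choose integers $a_0,v_0$ with $bv_0-\delta a_0u=1$. The admissible $a$ are $a=\delta(jb-ta_0)$ with $j\in\Z$, and then $v=(au-t)/b$ equals $\delta ju-tv_0$. The quadratic form in the definition of $\omega$ is
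\[
(aX_1+vX_2)(bX_1+uX_2)\equiv\delta j\,(bX_1+uX_2)^2\pmod t,
\]
so its genus character is $\chi_d(\delta j)$. Let $F(z)=V_1(p\delta bz/6C)$, and let $\mathfrak g$ be the Gauss sum of $\chi_d$. Since $a_0\equiv-\overline{\delta u}\pmod b$, Poisson summation gives
\[
\sum_{u\in(\Z/b\Z)^\times}e\Big(\frac{u\bar p}b\Big)\sum_j\chi_d(j)F(jb-ta_0)=\frac{\mathfrak g}{tb}\sum_{h\neq0}\chi_d(h)\widehat F\Big(\frac h{tb}\Big)S(\bar p,h\bar\delta;b),
\]
where $S(\cdot,\cdot\,;b)$ is the ordinary Kloosterman sum. We have $\widehat V_1(\xi)\ll(1+|\xi|/Y_1)^{-2}$, and so $\sum_{h\neq0}|\widehat F(h/tb)|\ll tbY_1$. By Weil's bound the right side is $\lle t^{1/2}b^{1/2}Y_1$. Summing over $b$ and $p$ proves the lemma.
\end{proof}

By Lemma~\ref{lem:small}, the terms of $\Sigma_1$ with $b\leq P$ contribute $\lle C/P+P^{5/2}t^{1/2}$. For $\Sigma_2$ we use the involution $y\mapsto t-y$. It preserves $\omega$, and by reciprocity
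\[
E_2(p)=e\Big(-\frac{(t-y)\bar p}q\Big)e\Big(\frac t{pq}\Big).
\]
Apply the lemma with $V_1(z)=\overline{V(z)}\,e(-t/6Cz)$, $Y_1=Y$ and $B=P/Y$, and take complex conjugates. We see that the terms of $\Sigma_2$ for which $(t-y)/q$ has denominator at most $P/Y$ also contribute $\lle C/P+P^{5/2}t^{1/2}$. This denominator divides $a$, so the remaining terms have $a>P/Y$.

Split the remaining terms of $\Sigma_i$ into ranges $A\leq a<2A$ and $B\leq b<2B$, with $A,B\geq1$ and
\begin{equation}\label{eq:ranges}
AB\asymp C/P,\qquad B\gg P\ \text{ if }i=1,\qquad A\gg P/Y\ \text{ if }i=2.
\end{equation}
Separate $p$ from $q$ in $V$ by Mellin inversion, and apply the Cauchy--Schwarz inequality to the sum over roots. By \eqref{eq:count}, each range contributes $\lle(C/P)^{1/2}\mathcal D^{1/2}$, where
\[
\mathcal D=\sum_{a,b}\psi\Big(\frac aA\Big)\psi\Big(\frac bB\Big)\sum_{\substack{u\bmod b\\au\equiv t\,(b)}}\Big|\sum_{\substack{p\in\mathcal P\\p\nmid ab}}z_pE_i(p)\Big|^2
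\]
for some $z_p$ of modulus $1$. We have used positivity to drop the condition $(u,b)=1$.

Expand the square. The terms $p_1=p_2$ contribute $\lle PAB$. For $p_1\neq p_2$, put $N=p_1p_2$ and $\Delta=p_2-p_1$. Write $a=ga'$ and $b=gb'$, where $g=(a,b)$ divides $t$. If $i=1$, then $E_1(p_1)\overline{E_1(p_2)}=e(u\Delta\overline N/b)$, and $u$ runs over the $g$ lifts modulo $b$ of $(t/g)\overline{a'}\bmod b'$. If $i=2$, lift $u$ to the solution $u^*$ of $au^*\equiv t\pmod{Nb}$. Then $E_2(p_1)\overline{E_2(p_2)}=e(u^*\Delta/Nb)$, and $u^*$ runs over the $g$ lifts modulo $Nb$ of $(t/g)\overline{a'}\bmod Nb'$. In both cases the sum over $u$ vanishes unless $g\mid\Delta$, when it equals
\[
g\,e\Big(\frac{k\,\overline{N_1a'}}{N_2b'}\Big),\qquad k=\frac tg\cdot\frac\Delta g,\qquad(N_1,N_2)=\begin{cases}(N,1)&\text{if }i=1,\\(1,N)&\text{if }i=2.\end{cases}
\]
The variables are subject to $(a',b')=(a'b',N)=1$. Relaxing this to $(N_1a',N_2b')=1$ adds $O(AB/g^2P)$ pairs. Therefore
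\[
\mathcal D\lle PAB+\sum_{p_1\neq p_2}\sum_{g\mid(t,\Delta)}g\,|\mathcal K|,
\]
where $\mathcal K$ is the sum in Proposition~\ref{prop:fractions} with lengths $A/g$ and $B/g$, and with $k_1=t/g$ and $k_2=\Delta/g$. The hypotheses hold because $|\Delta|<P$, and the sum is empty if either length is below $\frac13$.

We have $Z^2\asymp t|\Delta|/(CP)$, independently of $g$. Hence $1+Z^2\ll Y$ and
\[
\sum_{p_1\neq p_2}\frac1{1+Z^2}\lle\frac{P^2}Y,\qquad\sum_{p_1\neq p_2}(1+Z^{-1/2})\ll P^2\Big(1+\frac Ct\Big)^{1/4}.
\]
If $i=2$ and $A\leq P$, we use \eqref{eq:K-easy}. By \eqref{eq:ranges} it gives
\[
\mathcal D\lle PAB+P^2B/Y+P^4Y\ll PAB+P^4Y.
\]
In all other cases we have $A/N_2+B/\sqrt{N_1}\ll AB/P$, and \eqref{eq:K-spectral} gives
\[
\mathcal D\lle PAB+P^2\sqrt{AB}\,\Big(1+\frac Ct\Big)^{1/4}(P^2Y+t^{1/2})^{1/2}.
\]
Since $AB\asymp C/P$ and $CY=C+t$, in every case
\[
\Big(\frac CP\Big)^{1/2}\mathcal D^{1/2}\lle\frac C{P^{1/2}}+P^{3/2}(C+t)^{1/2}+C^{3/4}P^{1/4}\Big(1+\frac Ct\Big)^{1/8}(P^2Y+t^{1/2})^{1/4}.
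\]
Together with the contribution of the small denominators, this proves Proposition~\ref{prop:salie}.

\section{Kloosterman fractions and the large sieve}\label{sec:fractions}

It remains to prove Proposition~\ref{prop:fractions}. Taking complex conjugates if necessary, we may assume that $k_2>0$.

The bound \eqref{eq:K-easy} is elementary. By reciprocity, $e(k\bar a/Nb)=e(-k\overline{Nb}/a)\,e(k/Nab)$. For fixed $a$, the first factor (set to $0$ when $(a,b)>1$) has period $a$ in $b$. Its mean value is a Ramanujan sum divided by $a$, so has modulus at most $(a,k)/a$. The function $F(b)=\psi(b/B)e(k/Nab)$ satisfies $\int F\ll B/(1+Z^2)$ and $\int|F'|\ll1+Z^2$. By partial summation, the sum over $b$ is
\[
\ll\frac{(a,k)}a\cdot\frac B{1+Z^2}+a(1+Z^2).
\]
Summing over $a\leq3A$ gives \eqref{eq:K-easy}.

For \eqref{eq:K-spectral} we recall the spectral theory of $\Gamma_0(N)$. Let $f$ run over orthonormal bases of the Maass cusp forms of weight $0$ and of the holomorphic cusp forms of each even weight $\ell\geq2$. We choose each $f$ to be an eigenfunction of the Fricke involution, of the Hecke operators $T_m$ with $(m,N)=1$, and, in weight $0$, of $z\mapsto-\bar z$. Let $\lambda_f(m)$ be the normalized Hecke eigenvalues. Let $r_f$ be the spectral parameter in the Maass case, and $r_f=\ell$ in the holomorphic case. Define $\rho_f(h)$ by
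\[
f(z)=(y\cosh\pi r_f)^{1/2}\sum_{h\neq0}\rho_f(h)K_{ir_f}(2\pi|h|y)e(hx)\quad\text{or}\quad f(z)=\sum_{h\geq1}\rho_f(h)\Big(\frac{(4\pi h)^{\ell-1}}{\Gamma(\ell)}\Big)^{1/2}e(hz).
\]
For $K,M\geq1$ and $(m,N)=1$ we have
\begin{gather}
\sum_{|r_f|\leq K}\Big|\sum_{h\leq M}z_h\rho_f(h)\Big|^2\ll M^\ep\Big(K^2+\frac MN\Big)\sum_h|z_h|^2,\label{eq:sieve}\\
\sum_{|r_f|\leq K}|\rho_f(m)|^2\ll\Big(K^2+\frac{\sqrt m}N\Big)(Km)^\ep.\label{eq:single}
\end{gather}
The first inequality is the large sieve \cite[Theorem~2]{DI}. The second is \cite[Lemma~12]{BM} for Maass forms, and follows from \eqref{eq:sieve} and Deligne's bound for holomorphic forms.

Let $\rho_{\mathfrak c}(h,r)$ be the coefficients of the Eisenstein series $E_{\mathfrak c}(z,\frac12+ir)$, normalized as for Maass forms. The cusps are $\mathfrak c=1/v$ with $v\mid N$. In terms of the Eisenstein series $E$ of level one, we have \cite[\S3]{CI}
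\[
E_{1/v}(z,s)=\frac{\mu(v)}{(Nv)^s}\prod_{p\mid N}(1-p^{-2s})^{-1}\sum_{\delta_1\mid v}\sum_{\delta_2\mid N/v}\mu(\delta_1\delta_2)\Big(\frac{\delta_1}{\delta_2}\Big)^sE(\delta_1\delta_2z,s).
\]
It follows that
\begin{equation}\label{eq:eis}
\rho_{\mathfrak c}(h,r)\ll(h,N)^{1/2}N^{-1/2}\big(|h|N(1+|r|)\big)^\ep.
\end{equation}

We use the Kuznetsov formula \cite[Theorem~1]{DI} for the pair of cusps $\infty,\infty$ if $N_1=1$, and for the pair $\infty,0$ if $N_1=N$. In the second case the scaling matrix at $0$ is the Fricke involution, which fixes each $f$ up to sign and permutes the $E_{\mathfrak c}$. For $h\geq1$ and $\phi\in C_c^\infty(0,\infty)$ the formula takes the shape
\begin{multline}\label{eq:kuz0}
\sum_{(b,N_1)=1}\frac{S(k\overline{N_1},\pm h;N_2b)}{N_2b\sqrt{N_1}}\,\phi\Big(\frac{4\pi\sqrt{kh}}{N_2b\sqrt{N_1}}\Big)\\
=\sum_f\epsilon_f\overline{\rho_f(k)}\rho_f(h)\phi^\pm(f)+\sum_{\mathfrak c}\int_\R\overline{\rho_{\mathfrak c}(k,r)}\rho_{\mathfrak c'}(\pm h,r)\phi^\pm(r)\,dr.
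\end{multline}
Here $\mathfrak c\mapsto\mathfrak c'$ is a permutation of the cusps, the numbers $\epsilon_f\ll1$ do not depend on $h$ or $\phi$, and $\phi^\pm$ denotes the usual Bessel transforms, up to constant factors. Suppose that $\phi$ is supported on $x\asymp X$ and that $\phi^{(j)}\ll X^{-j}$. By \cite[Lemma~1]{BHM}, and \cite{KS} for the exceptional eigenvalues,
\begin{equation}\label{eq:bessel}
\phi^\pm(f)\ll\frac{X^{-1/2}+\log(2+X)}{1+X}\Big(1+\frac{|r_f|}{1+X}\Big)^{-3},\qquad
\phi^\pm(r)\ll\frac{1+|\log X|}{1+X}\Big(1+\frac{|r|}{1+X}\Big)^{-3}.
\end{equation}

Let $D_f(s)=\sum_{h\geq1}\rho_f(h)h^{-s}$, which extends to an entire function.

\begin{lemma}\label{lem:moment}
For $K\geq1$ and $\tau\in\R$ we have
\[
\sum_{|r_f|\leq K}|\rho_f(k)D_f(\tfrac12+i\tau)|\ll K\Big(K^2+\frac{\sqrt{k_1}}N\Big)^{1/2}(1+|\tau|)(kNK)^\ep.
\]
\end{lemma}

\begin{proof}
The Hecke relations give $\rho_f(k)=\sum_{\delta\mid(k_1,k_2)}\mu(\delta)\rho_f(k_1/\delta)\lambda_f(k_2/\delta)$. Put $s=\frac12+i\tau$. By the Cauchy--Schwarz inequality and \eqref{eq:single}, it suffices to show that, for $m\leq\sqrt N$ coprime to $N$,
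\begin{equation}\label{eq:second}
\Big(\sum_{|r_f|\leq K}|\lambda_f(m)D_f(s)|^2\Big)^{1/2}\ll K(1+|\tau|)(NK)^\ep.
\end{equation}
Let $\gamma_f$ be the gamma factor of $f$. Since $f$ is a Fricke eigenfunction, $N^{s/2}\gamma_f(s)D_f(s)$ is invariant up to sign under $s\mapsto1-s$, whether or not $f$ is a newform. Hence $|D_f(s)|\leq|J_f(s)|+|J_f(\bar s)|$, where
\[
J_f(s)=\frac1{2\pi i}\int_{(2)}D_f(s+z)N^{z/2}\frac{\gamma_f(s+z)}{\gamma_f(s)}e^{z^2}\frac{dz}z.
\]
Put $M_0=\sqrt N(K+|\tau|)$. Stirling's formula gives $N^{z/2}\gamma_f(s+z)/\gamma_f(s)\ll M_0^{\re z}e^{O(|z|)}$ for $0\leq\re z\leq2$. Split $D_f$ into dyadic pieces $D_{f,M}$ with $M\leq h<2M$, and for $M\leq M_0$ move the contour to $\re z=\ep$. The relation $\lambda_f(m)\rho_f(h)=\sum_{\delta\mid(m,h)}\rho_f(mh/\delta^2)$ and \eqref{eq:sieve} give
\[
\sum_{|r_f|\leq K}|\lambda_f(m)D_{f,M}(s+z)|^2\ll(mM)^\ep\Big(K^2+\frac{mM}N\Big)M^{-2\re z}.
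\]
By Minkowski's inequality, the left side of \eqref{eq:second} is $\ll M_0^\ep(K^2+mM_0/N)^{1/2}$. Since $mM_0/N\leq K+|\tau|$, this proves \eqref{eq:second}.
\end{proof}

We can now prove \eqref{eq:K-spectral}. Poisson summation in $a$ gives
\[
\mathcal K=\sum_{(b,N_1)=1}\psi\Big(\frac bB\Big)\frac A{N_2b}\sum_{h\in\Z}\widehat\psi\Big(\frac{hA}{N_2b}\Big)S(k\overline{N_1},h;N_2b).
\]
The Ramanujan sum with $h=0$ is at most $(k,b)$ in modulus, so this term contributes $O(k^\ep A/N_2)$. We split the other terms by sign and by the partition of unity $\psi_0(|h|/H)$ from Section~\ref{sec:kloo}, where $H\geq\frac12$ is a power of $2$. Put
\[
\eta=\frac{HA}{N_2B},\qquad X=Z\sqrt\eta.
\]
Each piece equals $A\sqrt{N_1}$ times the sum over $h\geq1$ of the left side of \eqref{eq:kuz0}, with test function
\[
x\mapsto\Psi(h,x)=\psi_0\Big(\frac hH\Big)\psi\Big(\frac bB\Big)\widehat\psi\Big(\pm\frac{hA}{N_2b}\Big),\qquad b=\frac{4\pi\sqrt{kh}}{xN_2\sqrt{N_1}}.
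\]
This function is supported on $h\asymp H$ and $x\asymp X$, and it satisfies $h^ix^j\partial_h^i\partial_x^j\Psi\ll(1+\eta)^{-10}$. In the next two displays we omit factors $(ABNk)^\ep$.

For the continuous spectrum we sum trivially over $h$. By \eqref{eq:eis} and \eqref{eq:bessel}, its contribution is
\[
\ll A\sqrt{N_1}\,\frac HN\,(1+\eta)^{-9}=\frac B{\sqrt{N_1}}\,\eta(1+\eta)^{-9}.
\]

For the cusp forms, put $\phi_s(x)=\int_0^\infty\Psi(h,x)(h/H)^s\,dh/h$. For $\frac12\leq\re s\leq2$ we have $x^j\phi_s^{(j)}(x)\ll(1+\eta)^{-10}(1+|s|)^{-10}$. Applying Mellin inversion on the line $\re s=2$ and then shifting the contour, we see that the cusp forms contribute
\[
A\sqrt{N_1}\sum_f\epsilon_f\overline{\rho_f(k)}\;\frac1{2\pi i}\int_{(1/2)}\phi_s^\pm(f)H^sD_f(s)\,ds.
\]
We use \eqref{eq:bessel}, and Lemma~\ref{lem:moment} with $K=2^j(1+X)$ for $j\geq0$. As $A\sqrt{N_1H}=\sqrt{NAB\eta}$, the result is
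\[
\ll\sqrt{AB}\,\frac{\eta^{1/2}(1+X^{-1/2})}{(1+\eta)^9}\big(N(1+X^2)+\sqrt{k_1}\big)^{1/2}
\ll\sqrt{AB}\,\frac{\eta^{1/4}(1+Z^{-1/2})}{(1+\eta)^8}\big(N(1+Z^2)+\sqrt{k_1}\big)^{1/2}.
\]
Summing over $H$ gives \eqref{eq:K-spectral}. This proves Proposition~\ref{prop:fractions}, and with it Theorems~\ref{thm:mve} and~\ref{thm:main}.

\end{document}
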